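\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}{Lemma}
\newcommand{\sm}{\setminus}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{proof2}{\noindent{\it Proof.}}{\hfill$\Diamond$\par\medskip}

\begin{document}

\title{A short proof of the optimal chromatic bound for graphs with no induced five-vertex path or gem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chudnovsky, Karthick, Maceli and Maffray proved that
$\chi(G)\le\lceil\frac{5\omega(G)}{4}\rceil$ for all ($P_5$,\,gem)-free graphs $G$.
We give a short, self-contained proof that needs neither their structure theorem nor the
Strong Perfect Graph Theorem. It yields the bound $\lceil\frac{5\omega(G)-1}{4}\rceil$,
which is attained for every clique number.
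\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ for the chromatic number of a
graph $G$ and $\omega(G)$ for its clique number. The path and the cycle with $\ell$ vertices
are $P_\ell$ and $C_\ell$. Adding a vertex adjacent to all others turns $P_3$ into the
\emph{diamond} and $P_4$ into the \emph{gem}. A graph is \emph{$F$-free} if it has no induced
copy of $F$, and \emph{$(F_1,F_2)$-free} if it is both $F_1$-free and $F_2$-free.

Gy\'arf\'as \cite{Gyarfas} bounded the chromatic number of $P_5$-free graphs by a function of
their clique number, and Nguyen \cite{Nguyen} has recently obtained a polynomial bound. For
($P_5$,\,gem)-free graphs, Choudum, Karthick and Shalu \cite{CKS} proved $\chi\le4\omega$, and
Cameron, Huang and Merkel \cite{CHM} proved $\chi\le\lfloor\frac{3\omega}{2}\rfloor$. The tight
bound $\lceil\frac{5\omega}{4}\rceil$ is due to Chudnovsky, Karthick, Maceli and Maffray
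\cite{CKMM}. They find an induced $C_5$ by the Strong Perfect Graph Theorem \cite{SPGT}, show
that the graph is an expansion of one of ten basic graphs or belongs to one further class, and
then color these eleven families. Cameron and Ho\`ang \cite{CH} later showed that the eleventh
family has no vertex-critical member, by an argument that rests on the same two structural
theorems. We reprove the bound from first principles, in the following form.

\begin{theorem}\label{thm:bound}
Every ($P_5$,\,gem)-free graph $G$ satisfies
\[
\chi(G)\le\Bigl\lceil\frac{5\omega(G)-1}{4}\Bigr\rceil\le\Bigl\lceil\frac{5\omega(G)}{4}\Bigr\rceil .
\]
The first bound is attained for every clique number, and the second for every even clique number.
\end{theorem}

The two bounds differ only when $\omega(G)\equiv1\pmod 4$. We claim no novelty for this
refinement, which we believe appears in Gei{\ss}er's thesis \cite{Geisser}; see \cite{BGS} for
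the same function for $(P_5,C_4)$-free graphs.

A \emph{clique expansion} of a graph $H$ is obtained by replacing each vertex $v$ by a non-empty
clique $Q_v$, with all edges between $Q_u$ and $Q_v$ if $uv\in E(H)$ and none otherwise.
Tightness comes from the usual example. For $q\ge2$, expand the vertices of $C_5$, in order, into
cliques of sizes $\lfloor q/2\rfloor$, $\lceil q/2\rceil$, $\lfloor q/2\rfloor$,
$\lceil q/2\rceil$, $\lfloor q/2\rfloor$. The result is ($P_5$,\,gem)-free, since neither $P_5$
nor the gem has two vertices with the same closed neighborhood. It has clique number $q$, at
least $\frac{5q-1}{2}$ vertices, and no three pairwise non-adjacent vertices, so it needs
$\lceil\frac{5q-1}{4}\rceil$ colors. For $q=1$ take a single vertex.

\medskip
A few more terms are needed. We write $N(v)$ for the set of neighbors of $v$, and $G[X]$ for the
subgraph induced by $X$. A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to all
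of $X$, \emph{anticomplete} to $X$ if it is adjacent to none of $X$, and \emph{mixed} on $X$
otherwise. The set $X$ is \emph{homogeneous} if no vertex is mixed on it. A graph is
\emph{critical} if deleting any vertex lowers its chromatic number. Whenever we exhibit a path,
a diamond or a gem, it is induced.

The \emph{net} consists of a triangle $a_1a_2a_3$ and three pendant edges $a_1b_1$, $a_2b_2$,
$a_3b_3$. Given an induced net, a vertex outside it has \emph{type $j$} if its neighbors in the
net are exactly $a_j$ and the two vertices $b_i$ with $i\ne j$. Let $G_7$ (the name is that of
\cite{CKMM}) be the net together with two adjacent vertices $c_1$ and $c_2$, of types $1$ and $2$
respectively. The maximal cliques of $G_7$ are
\begin{equation}\label{eq:cliques}
a_1a_2a_3,\ \ c_1c_2b_3,\ \ a_1c_1,\ \ a_2c_2,\ \ a_3b_3,\ \ b_1a_1,\ \ b_1c_2,\ \ b_2a_2,\ \ b_2c_1 .
\end{equation}
Exchanging the subscripts $1$ and $2$ is an automorphism of $G_7$, and so is the permutation
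$\sigma=(a_1\,c_1)(a_2\,c_2)(a_3\,b_3)(b_1\,b_2)$. Thus $a_1,a_2,c_1,c_2$ play symmetric roles.

\begin{theorem}\label{thm:struc}
Every critical ($P_5$,\,gem)-free graph is a clique expansion of a connected
($P_5$,\,diamond)-free graph $H$, where $H$ is either net-free or isomorphic to $G_7$.
\end{theorem}

This is all the structure we need. In a graph with no diamond and no net, every maximal stable
set meets every maximal clique with at least three vertices. The smaller cliques can be handled
by looking only at the vertices $v$ with $|Q_v|\ge\omega/2$. This observation replaces the
family-by-family coloring of \cite{CKMM}.

Several ingredients are borrowed. The reductions by homogeneous sets, by vertices of small
degree, and by stable sets meeting all maximum cliques are used in \cite{CKMM}; see also
\cite{KM}. The gluing of colorings in Claim~\ref{cl:diamond} is akin to the clique-separators of
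modules of Brause, Gei{\ss}er and Schiermeyer \cite{BGS}. The statement of that claim can also be
read off from \cite{CKMM} and \cite{CH} together; our contribution there is the direct proof. The
structure of ($P_5$,\,diamond)-free graphs was described by Brandst\"adt \cite{Brandstadt}, and
the partition around a $C_5$ in Lemma~\ref{lem:c5} is standard (see for instance \cite{CGHS}).
No result of these papers is assumed below.

\section{Proof of Theorem~\ref{thm:struc}}

We begin with a recoloring lemma.

\begin{lemma}\label{lem:nested}
Let $J$ be a graph, and let $F\subseteq V(J)$ induce a $P_4$-free graph. Suppose that for all
non-adjacent $f,f'\in F$, one of $N(f)\sm F$ and $N(f')\sm F$ contains the other. Then $J$ has a
$\chi(J)$-coloring that uses at most $\omega(J[F])$ colors on $F$. In particular,
$\chi(J)=\omega(J)$ if $J$ is $P_4$-free.
\end{lemma}

\begin{proof}
We first recall why, in a $P_4$-free graph, a maximal stable set $S$ meets every maximal clique
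$K$ (see \cite{CLS}). Suppose not. Take $s\in S$ with the most neighbors in $K$, a non-neighbor
$x\in K$ of $s$, and a neighbor $s'\in S$ of $x$. By the choice of $s$, some $x'\in K$ is
adjacent to $s$ and not to $s'$. Then $s$-$x'$-$x$-$s'$ is a $P_4$.

Now we use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $f\in F$ have the most
neighbors outside $F$, and let $C$ be its color class in a $\chi(J)$-coloring. Extend $C\cap F$
to a maximal stable set $S$ of $J[F]$. Every $s\in S$ satisfies $N(s)\sm F\subseteq N(f)\sm F$,
so $C\cup S$ is stable. Deleting $C\cup S$ preserves the hypotheses and lowers both $\chi(J)$ and
$\omega(J[F])$. Color what remains by induction, and give $C\cup S$ a new color.
\end{proof}

Let $G$ be a critical ($P_5$,\,gem)-free graph, and put $k=\chi(G)-1$. Then $G$ is connected, its
minimum degree is at least $k$, and its proper induced subgraphs are $k$-colorable. As there is
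no gem, the neighborhood of each vertex induces a $P_4$-free graph.

Call two vertices \emph{twins} if they have the same closed neighborhood, and let $H$ be induced
by one vertex from each class of twins. Then $H$ is connected and $P_5$-free, and $G$ is a clique
expansion of $H$.

\begin{claim}\label{cl:hom}
Every homogeneous set $Z\ne V(G)$ of $G$ is a clique, and so its vertices are pairwise twins.
\end{claim}

\begin{proof2}
Suppose that $Z$ is not a clique, and let $K$ be a maximum clique of $G[Z]$. Since $G$ is
connected, some vertex is complete to $Z$. So $G[Z]$ is $P_4$-free, and it is $|K|$-colorable by
Lemma~\ref{lem:nested}. Take a $k$-coloring of $G\sm(Z\sm K)$, and color all of $Z$ with the
colors of $K$. This is a $k$-coloring of $G$, a contradiction.
\end{proof2}

\begin{claim}\label{cl:diamond}
$H$ is diamond-free.
\end{claim}

\begin{proof2}
We work in $G$. If the claim fails, there are adjacent vertices $u,u'$ that are not twins and
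such that $N(u)\cap N(u')$ is not a clique. Let $X$ be the vertex set of a component of the
complement of $G[N(u)\cap N(u')]$ with $|X|\ge2$. Partition $V(G)\sm X$ into the sets $F$, $M$,
$D$ of vertices that are respectively complete to, mixed on, and anticomplete to $X$. Let $W$ be
the vertex set of the component of $G[F]$ containing $u$ and $u'$.

A common neighbor of $u$ and $u'$ with a non-neighbor in $X$ belongs to $X$. Hence every vertex
of $M\cup D$ has a non-neighbor in $W$. Also $M\ne\emptyset$, by Claim~\ref{cl:hom}.

\smallskip
\emph{There are no edges between $M$ and $F\cup D$.} Let $p\in M$. Since the complement of $G[X]$
is connected, there are non-adjacent $x,x'\in X$ with $p$ adjacent to $x$ and not to $x'$.
\begin{itemize}\itemsep=0pt
\item If $p$ has a neighbor in $W$, then $G[W]$ has an edge $vv'$ with $p$ adjacent to $v$ and
not to $v'$. Then $v$ and the path $p$-$x$-$v'$-$x'$ form a gem.
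\item If $p$ has a neighbor $d\in D$, take a non-neighbor $v\in W$ of $d$. Then
$d$-$p$-$x$-$v$-$x'$ is a $P_5$.
\item So there are no edges between $M$ and $W\cup D$. Suppose that $p$ has a neighbor
$z\in F\sm W$. As $u,u'$ are not twins, Claim~\ref{cl:hom} gives a vertex $y$ mixed on $W$, and
$y$ can only lie in $D$. Take an edge $vv'$ of $G[W]$ with $y$ adjacent to $v$ and not to $v'$.
If $z$ is adjacent to $y$, then $p$-$z$-$y$-$v$-$v'$ is a $P_5$; otherwise
$p$-$z$-$x'$-$v$-$y$ is a $P_5$.
\end{itemize}
This proves the assertion. The vertex $y$ exists whether or not $z$ does, so $D\ne\emptyset$.

\smallskip
\emph{Lemma~\ref{lem:nested} applies to $F$ in $G[F\cup D]$.} Keep $p$ and $x$ as above. The
graph $G[F]$ is $P_4$-free because $F\subseteq N(x)$. Suppose that $f,f'\in F$ are non-adjacent,
and that $D$ contains vertices $d\in N(f)\sm N(f')$ and $d'\in N(f')\sm N(f)$. If $d,d'$ are
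adjacent, then $d'$-$d$-$f$-$x$-$p$ is a $P_5$; otherwise $d$-$f$-$x$-$f'$-$d'$ is a $P_5$.

\smallskip
Thus $G[F\cup D]$ has a $k$-coloring $\phi$ with at most $\omega(G[F])$ colors on $F$. Let $\psi$
be a $k$-coloring of $G\sm D$. It uses at least that many colors on $F$, so after permuting
colors we have $\phi(F)\subseteq\psi(F)$. No color of $\psi(F)$ occurs in $\psi(X)$, and every
edge between $X\cup M$ and $F\cup D$ joins $X$ to $F$. So $\psi$ on $X\cup M$ and $\phi$ on
$F\cup D$ form a $k$-coloring of $G$, a contradiction.
\end{proof2}

For the rest of this section we work in $H$. By Claim~\ref{cl:diamond}, a vertex outside a
triangle cannot have exactly two neighbors in it.

\begin{claim}\label{cl:net}
For every induced net of $H$, exactly two vertices outside the net have a neighbor in
$\{b_1,b_2,b_3\}$. They are adjacent, and they are of two different types.
\end{claim}

\begin{proof2}
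Throughout, $x$ denotes a vertex outside the net.

\smallskip
\noindent(a) \emph{If $x$ is adjacent to $b_i$ and not to $a_i$, then $x$ has a type $j\ne i$.}
Say $i=1$. Since $x$ is not adjacent to both $a_2$ and $a_3$, we may assume that it is not
adjacent to $a_3$. Then $x$ is adjacent to $b_3$, or else $x$-$b_1$-$a_1$-$a_3$-$b_3$ is a $P_5$.
It is adjacent to $a_2$, or else $b_3$-$x$-$b_1$-$a_1$-$a_2$ is a $P_5$. It is not adjacent to
$b_2$, or else $b_2$-$x$-$b_1$-$a_1$-$a_3$ is a $P_5$. So $x$ has type $2$.

\smallskip
\noindent(b) \emph{Each $b_i$ has a neighbor of some type $j\ne i$.}
Otherwise, by (a), $a_i$ is adjacent to all other neighbors of $b_i$. As there is no diamond, the
neighborhood of $b_i$ is then a clique in $H$, and hence in $G$. So $G$ has a clique of size
$k+1$ containing $b_i$. Being critical, $G$ is complete, which is absurd.

\smallskip
\noindent(c) \emph{No $x$ is adjacent to both $a_i$ and $b_i$.}
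Suppose that $xa_1b_1$ is a triangle. By (b) we may assume that there is a vertex $c$ of type
$2$. Each of $a_3,c$ is adjacent to exactly one of $a_1,b_1$, so neither is adjacent to $x$.
Since $x$ has no type, (a) shows that $x$ is not adjacent to $b_3$. Then
$x$-$b_1$-$c$-$b_3$-$a_3$ is a $P_5$.

\smallskip
By (a) and (c), the vertices to be counted are those that have a type. By (b), at least two
types occur; say $c_1,c_2$ have types $1,2$. They are adjacent, or else
$b_2$-$c_1$-$b_3$-$c_2$-$b_1$ is a $P_5$. Likewise, any two vertices of different types are
adjacent. A vertex of type $3$ would therefore have exactly two neighbors in the triangle
$c_1c_2b_3$. A second vertex $x$ of type $1$ would be adjacent to $c_2$ and $b_3$, hence to
$c_1$, and then $\{x,c_1,a_1,b_3\}$ would induce a diamond. By symmetry there is no second vertex
of type $2$.
\end{proof2}

Suppose now that $H$ contains an induced net. By Claim~\ref{cl:net}, the net extends to an
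induced copy $L$ of $G_7$, and no vertex outside $L$ is adjacent to $b_1$, $b_2$ or $b_3$.
Applying the claim to the image of the net under $\sigma$ shows that no vertex outside $L$ is
adjacent to $a_3$ either.

If $H\ne L$, then by connectivity and symmetry some vertex $x$ outside $L$ is adjacent to $a_1$.
It is not adjacent to $a_3$, and hence not to $a_2$. So replacing $b_1$ by $x$ gives another
induced net. For this net, the two vertices of Claim~\ref{cl:net} must again be $c_1$ and $c_2$,
since both are adjacent to $b_3$, and their types are again $1$ and $2$. Thus $x$ and $b_1$ both
have neighborhood $\{a_1,c_2\}$ in $H$. Then $Q_x\cup Q_{b_1}$ is a homogeneous set of $G$ that
contradicts Claim~\ref{cl:hom}. So $H=L$, and Theorem~\ref{thm:struc} is proved. \hfill$\Box$

\section{Bounding the chromatic number}

When $G$ is a clique expansion of $H$, we call $w(v)=|Q_v|$ the \emph{weight} of $v\in V(H)$.
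Every clique of $H$ has total weight at most $\omega(G)$, and those of weight exactly $\omega(G)$
correspond to the maximum cliques of $G$. To color $G$ is to give each $v\in V(H)$ a set of
$w(v)$ colors, with disjoint sets on adjacent vertices. Only one situation calls for an explicit
coloring.

\begin{lemma}\label{lem:c5}
Let $G$ be a clique expansion of a connected ($P_5$,\,diamond)-free graph $H$, with
$\omega(G)=2h$. If $H$ has an induced $C_5$ whose vertices all have weight $h$, then
$\chi(G)\le\lceil\frac{5h}{2}\rceil$.
\end{lemma}

\begin{proof}
Let $C=v_1v_2v_3v_4v_5$ be this cycle, with subscripts modulo $5$. Let $B_i$ be the set of
vertices of $H$ whose neighbors on $C$ are exactly $v_{i-1}$ and $v_{i+1}$; thus $v_i\in B_i$.
Each edge of $C$ has weight $\omega(G)$, so it lies in no triangle. A vertex with only one
neighbor on $C$ would start a $P_5$ along $C$. Hence every vertex with a neighbor on $C$ lies in
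some $B_i$. If a vertex $r$ with no neighbor on $C$ were adjacent to $x\in B_i$, then
$r$-$x$-$v_{i+1}$-$v_{i+2}$-$v_{i+3}$ would be a $P_5$. Since $H$ is connected, $B_1,\dots,B_5$
partition $V(H)$. Each $B_i$ is stable, as there is no diamond.

Call an edge \emph{long} if it joins $B_i$ to $B_{i+2}$ for some $i$. We show that the long edges
form a matching. Suppose that $xz$ and $xz'$ are distinct long edges, say with $x\in B_1$ and
$z\in B_3$. If $z'\in B_3$, or if $z'\in B_4$ is adjacent to $z$, then $\{x,z,z',v_2\}$ induces a
diamond. In the remaining case $z$-$v_2$-$v_1$-$v_5$-$z'$ is a $P_5$.

Write the sequence $1,3,5,2,4$ out $h$ times in a row, and cut the result into
$\lceil\frac{5h}{2}\rceil$ blocks of at most two consecutive terms. Regard the blocks as colors,
and let $L_i$ be the set of blocks containing $i$. Then $|L_i|=h$ and
$L_i\cap L_{i+1}=\emptyset$. We give each $x\in B_i$ a set of $w(x)$ colors from $L_i$, which is
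possible because $x$ has a neighbor of weight $h$. Only long edges can cause a conflict. The ends
of a long edge have a common neighbor on $C$, so their weights sum to at most $h$, and their sets
can be chosen disjoint. Since the long edges form a matching, these choices are independent.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:bound}.}
Tightness was shown in Section~1. Let $G$ be a counterexample to the upper bound with as few
vertices as possible. Put $q=\omega(G)$ and $k=\lceil\frac{5q-1}{4}\rceil$. Then $G$ is critical
and has minimum degree at least $k$. Let $H$ be given by Theorem~\ref{thm:struc}.

It suffices to find a stable set $S$ of $H$ that meets every clique of weight $q$. Indeed,
deleting one vertex of $Q_v$ for each $v\in S$ removes a stable set from $G$ and lowers its clique
number. Minimality then gives $\chi(G)\le1+\lceil\frac{5(q-1)-1}{4}\rceil\le k$, a contradiction.

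\smallskip
\noindent(I) \emph{$H$ is $G_7$.} A vertex of $Q_{b_1}$ has degree
$w(b_1)-1+w(a_1)+w(c_2)\le q-1+w(c_2)$ in $G$. So $w(c_2)\ge k-q+1>q/4$, and by symmetry
$a_1,a_2,c_1$ also have weight greater than $q/4$. The two triangles now give $w(a_3)<q/2$ and
$w(b_3)<q/2$, so $a_3b_3$ has weight less than $q$. The stable set $S=\{a_1,c_2,b_2\}$ meets all
the other cliques in (\ref{eq:cliques}), as required.

\smallskip
\noindent(II) \emph{$H$ is net-free.} Let $U=\{v\in V(H): w(v)\ge q/2\}$. The graph $H[U]$ has no
triangle, and every vertex of weight greater than $q/2$ is isolated in it. If $H[U]$ is not
bipartite, then a shortest odd cycle in it is induced, has length five because there is no $P_5$,
and has all its weights equal to $q/2$. Then $q$ is even, and Lemma~\ref{lem:c5} gives
$\chi(G)\le\lceil\frac{5q}{4}\rceil=k$, a contradiction.

So $H[U]$ is bipartite. Choose a bipartition with all isolated vertices on the same side, and
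extend that side to a maximal stable set $S$ of $H$. Let $K$ be a clique of weight $q$; it is a
maximal clique of $H$. If $|K|\le2$, then $K$ contains a vertex of weight greater than $q/2$ or is
an edge of $H[U]$, and in both cases it meets $S$. Suppose that $|K|\ge3$ and $K\cap S=\emptyset$.
Every vertex of $K$ has a neighbor in $S$, because $S$ is maximal. Every vertex of $S$ has at most
one neighbor in $K$, because $K$ is maximal and $H$ is diamond-free. So three vertices of $K$,
together with a neighbor in $S$ of each, induce a net, a contradiction. Hence $S$ meets every
clique of weight $q$. \hfill$\Box$

\end{document}
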